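\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{\large{\textbf{
SNARKS WITH PERFECT MATCHING INDEX AT LEAST 5\\
AND CIRCULAR FLOW NUMBER 17/4}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi(G)$ denote the least number of perfect matchings whose
union is the edge set of a cubic graph $G$, and let $\Phi_c(G)$
denote its circular flow number. M\'a\v cajov\'a and \v Skoviera
refuted the suggestion that $\pi\ge5$ forces $\Phi_c\ge5$ by
constructing snarks with $\pi\ge5$ and
$4+\frac12<\Phi_c\le4+\frac23$, and asked how small $\Phi_c$ can
be when $\pi\ge5$. We construct infinitely many cyclically
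$4$-edge-connected cubic graphs of girth $5$ with $\pi\ge5$ and
$\Phi_c=4+\frac14$. As a consequence, every rational number in
$[4+\frac14,5]$ is the circular flow number of a $2$-connected
cubic graph with $\pi\ge5$. The proofs do not use a computer.
\end{abstract}

\section{Introduction}

The perfect matching index and the circular flow number both
measure how far a bridgeless cubic graph $G$ is from being
$3$-edge-colourable. The \emph{perfect matching index} $\pi(G)$ is
the minimum size of a family of perfect matchings with union
$E(G)$. The \emph{circular flow number} $\Phi_c(G)$ is the least
$r$ for which $G$ has a nowhere-zero $r$-flow. Colourability is
equivalent to $\pi(G)=3$ and also to $\Phi_c(G)\le4$. Conjectures
of Berge and of Tutte, respectively, say that these two parameters
never exceed~$5$.

The Petersen graph attains the value $5$ for both. Further
cyclically $4$-edge-connected graphs with $\pi\ge5$ were found by
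Brinkmann et al.~\cite{BGHM}, Esperet and Mazzuoccolo~\cite{EM},
Abreu et al.~\cite{AKLM}, and M\'a\v cajov\'a and
\v Skoviera~\cite{MS1}, among others. The early examples led to
the suggestion that $\pi\ge5$ implies $\Phi_c\ge5$
(see~\cite{AKLM,FMS}).

M\'a\v cajov\'a and \v Skoviera~\cite{MS2} disproved this with an
infinite family of nontrivial snarks satisfying $\pi\ge5$ and
$4+\frac12<\Phi_c\le4+\frac23$. They asked for the infimum of
$\Phi_c$ over all cubic graphs with $\pi\ge5$. To the best of our
knowledge, $4+\frac23$ has remained the best upper bound. Without
the condition on $\pi$ the situation is well understood:
Luko\v tka and \v Skoviera~\cite{LS} proved that every rational
number in $(4,5]$ is the circular flow number of a nontrivial
snark.

In this paper we lower the bound to $4+\frac14$. For every $n\ge1$
we construct a nontrivial snark $G_n$ of order $422n$ with
$$\pi(G_n)\ge5\qquad\text{and}\qquad\Phi_c(G_n)=4+\tfrac14 .$$
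We do not determine the infimum; in particular, whether it equals
$4$ is left open.

We work with the tetrahedral flows of \cite{MS1}, recalled in
Section~\ref{sec:theory}, and we borrow from \cite{MS2} the idea
of counting heavy edges. The new ingredient, built in
Section~\ref{sec:construction}, is a dipole which transmits no
tetrahedral flow of odd weight. In Section~\ref{sec:flows} we show
that it nevertheless transmits a $(4+\frac14)$-flow with nonzero
total value.

\section{Preliminaries}\label{sec:prelim}

A \emph{multipole} is a cubic graph in which \emph{dangling edges},
having only one end-vertex, are allowed. In a \emph{$(k,l)$-pole},
or \emph{dipole}, the dangling edges are divided into two ordered
\emph{connectors}, consisting of $k$ \emph{inputs} and $l$
\emph{outputs}. The \emph{reverse} $\bar X$ of a dipole $X$ arises
by exchanging the roles of the two connectors while keeping their
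orders. If $X$ is a $(k,l)$-pole and $Y$ is an $(l,m)$-pole, their
\emph{composition} $X\circ Y$ is formed from disjoint copies of $X$
and $Y$ by merging, for each $i$, the $i$-th output of $X$ and the
$i$-th input of $Y$ into one edge.

A \emph{flow} on a multipole assigns to each edge a direction and
an element of an abelian group so that Kirchhoff's law holds at
every vertex. Reversing an edge and negating its value gives the
same flow. Unless stated otherwise, inputs are directed into a
dipole and outputs out of it. The values on the two connectors then
have the same sum, the \emph{total flow} through the dipole.

By a \emph{nontrivial snark} we mean a cyclically
$4$-edge-connected cubic graph of girth at least $5$ with no
$3$-edge-colouring.

We represent the Petersen graph $P$ as an $8$-cycle
$u_0u_1\dots u_7$ with chords $u_1u_5$ and $u_3u_7$, together with
adjacent vertices $a$ and $b$, where $a$ is joined to $u_0,u_4$ and
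$b$ is joined to $u_2,u_6$. It is well known that $\pi(P)=5$. Two
familiar parts of $P$ will be needed.
\begin{itemize}
\item $D=P-\{a,b\}$ is a $(2,2)$-pole with inputs at $u_0,u_4$ and
outputs at $u_6,u_2$, in this order.
\item $N=P-\{a,b,u_0\}$, the Petersen negator, has inputs at
$u_2,u_6$ and outputs at $u_1,u_7$, in this order. Its fifth
dangling edge, at $u_4$, is called \emph{residual}.
\end{itemize}

\section{Tetrahedral flows}\label{sec:theory}

The notions in this section come from \cite{MS1,MS2}. Fix a basis
$p_1,p_2,p_3,p_4$ of $\mathbb{Z}_2^4$. The \emph{weight} of a vector
is its number of nonzero coordinates in this basis. The
\emph{tetrahedron} $T$ has four \emph{corner points} $p_i$, six
\emph{midpoints} $p_i+p_j$, and six \emph{lines}
$\{p_i,p_j,p_i+p_j\}$, where $i\ne j$. A \emph{tetrahedral flow} is
a $\mathbb{Z}_2^4$-flow in which the three values at every vertex
form a line of $T$.

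\begin{theorem}[{\cite[Theorem~3.1]{MS1}}]\label{thm:cover}
The edges of a cubic graph can be covered by four perfect
matchings exactly when the graph has a tetrahedral flow.
\end{theorem}

Given a tetrahedral flow, call an edge \emph{light} if its value has
weight $1$ and \emph{heavy} if it has weight $2$. Each vertex is
incident with exactly one heavy edge. A sum of flow values has odd
weight precisely when an odd number of the edges involved are
light. In particular, every multipole has an even number of light
dangling edges.

A connector of size $2$ with at most one heavy edge has one of four
\emph{shapes}, determined by the sum of its two values.
\begin{itemize}
\item If both edges are light, the sum has weight $0$ or $2$. The
connector is a \emph{double point} or a \emph{line segment},
respectively.
\item If exactly one edge is heavy, the sum has weight $1$ or $3$.
The connector is a \emph{half-line} or an \emph{altitude},
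respectively.
\end{itemize}
Line segments and half-lines are called \emph{collinear}. For these
shapes the two values and their sum form a line of $T$.

Part (i) of the next lemma says that $D$ is a decollineator in the
sense of~\cite{MS1}.

\begin{lemma}\label{lem:DN}
The following hold for every tetrahedral flow.
\begin{itemize}
\item[{\rm(i)}] The total flow through $D$ does not have weight $1$.
If all four dangling edges of $D$ are light, it is zero.
\item[{\rm(ii)}] If both connectors of $N$ are collinear, then both
are line segments and the residual edge is heavy.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) fails, both connectors of $D$ are collinear. Assigning the
total flow to $ab$ then yields a tetrahedral flow on $P$, contrary
to Theorem~\ref{thm:cover}.

In (ii), assign the sum of the inputs to $ab$ and the sum of the
outputs to $au_0$. We obtain a flow on $P$ whose values form a line
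at each vertex other than $a$. The values at $a$ are three points
of $T$ with sum zero. If one of them is a corner point, then
exactly two are, and the three points form a line. This is again
impossible. Hence all three are midpoints, which is the assertion.
\end{proof}

\section{Even dipoles and graphs with $\pi\ge5$}
\label{sec:construction}

Call a $(2,2)$-pole \emph{even} if the total value of every
tetrahedral flow through it has even weight. We shall build an even
dipole from two parts, one excluding weight $3$ and the other
excluding weight $1$. Each part consists of two copies of a
$(2,3)$-pole, joined so that an odd total weight makes all three
outputs of one copy light.

The first $(2,3)$-pole, denoted by $A$, consists of a copy of $D$
and a path $x_1yx_2$. For $i\in\{1,2\}$, the vertex $x_i$ is
incident with the $i$-th input of $A$ and the $i$-th input of $D$.
The first output of $A$ is incident with $y$. The second and the
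third output of $A$ are the first and the second output of $D$.
Apart from the grouping of its dangling edges, $A$ is the
$11$-vertex Petersen fragment of~\cite{AKLM}.

\begin{proposition}\label{prop:A}
Suppose that the first two outputs of $A$ are light under a
tetrahedral flow. Then the input connector of $A$ is a half-line if
the third output is light, and a line segment if it is heavy.
\end{proposition}

\begin{proof}
Let $p$ be the corner point on the first output and let $d$ be the
total flow through $D$. The total flow through $A$ is $p+d$.
Exactly one of $x_1y$ and $x_2y$ is heavy, so there is exactly one
heavy edge among the four inputs of $A$ and $D$.

Suppose that the third output is light. Then both outputs of $D$
are light. Since $D$ has at most one heavy input, parity shows that
it has none. Lemma~\ref{lem:DN}(i) gives $d=0$, so the inputs of
$A$ sum to $p$ and form a half-line.

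Suppose that the third output is heavy. By parity, $D$ has a heavy
input, so both inputs of $A$ are light. Lemma~\ref{lem:DN}(i) gives
$d\ne p$. Thus the inputs of $A$ have nonzero sum and form a line
segment.
\end{proof}

The second $(2,3)$-pole, denoted by $B$, has $29$ vertices. It is
assembled from disjoint copies of $N$, $A$ and $\bar D$ and three
new vertices $w_1$, $w_2$, $v$.
\begin{itemize}
\item For $i\in\{1,2\}$, the vertex $w_i$ is incident with the
$i$-th inputs of $B$, $N$ and~$\bar D$.
\item For $i\in\{1,2\}$, the $i$-th output of $N$ is merged with
the $i$-th input of $A$.
\item The vertex $v$ is incident with the residual edge of $N$, the
third output of $A$, and the first output of $\bar D$.
\item The outputs of $B$ are, in order, the first output of $A$,
the second output of $A$, and the second output of $\bar D$.
\end{itemize}

\begin{proposition}\label{prop:B}
If all three outputs of $B$ are light under a tetrahedral flow,
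then the input connector of $B$ is an altitude.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:A}, the output connector of $N$ is
collinear. If it is a line segment, then the third output of $A$ is
heavy, and the residual edge of $N$, which meets it at $v$, is
light. Lemma~\ref{lem:DN}(ii) therefore shows that the input
connector of $N$ is not collinear.

The total flow $t$ through $B$ has odd weight. Suppose that this
weight is $1$. Exactly one input of $B$ is heavy. Looking at $w_1$
and $w_2$, we see that exactly one of the four inputs of $N$ and
$\bar D$ is heavy, and that the values of these four edges sum
to~$t$.

If the heavy edge is an input of $\bar D$, then the inputs of $N$
are light and not collinear, so their sum is zero. The total flow
through $\bar D$ is then $t$, contrary to Lemma~\ref{lem:DN}(i).

If the heavy edge is an input of $N$, then both inputs and the
second output of $\bar D$ are light. By parity, so is its first
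output, and the total flow through $\bar D$ is zero by
Lemma~\ref{lem:DN}(i). The inputs of $N$ now sum to $t$ and form a
half-line, another contradiction. Hence $t$ has weight $3$.
\end{proof}

A \emph{balancer} is a bipartite $(3,3)$-pole, with vertices
coloured black and white, whose six dangling edges are all incident
with black vertices. It has two more black vertices than white
ones. Hence every tetrahedral flow on a balancer has exactly two
heavy dangling edges.

\begin{proposition}\label{prop:even}
For any balancers $Z_1$ and $Z_2$ the dipole
\begin{equation}\label{eq:M}
M=A\circ Z_1\circ\bar A\circ B\circ Z_2\circ\bar B
\end{equation}
is even.
\end{proposition}

\begin{proof}
Suppose that the total flow $t$ through $M$ has odd weight. Each
connector of $Z_1$ and $Z_2$ then has either no heavy edge or two.
Consequently, each of the two balancers has a connector consisting
of light edges. For $Z_1$ this implies, by
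Proposition~\ref{prop:A}, that $t$ has weight $1$. For $Z_2$ it
implies, by Proposition~\ref{prop:B}, that $t$ has weight $3$, a
contradiction.
\end{proof}

The choice of balancers matters for circular flows. We let $Z_1$
have just two vertices. One is incident with the first two inputs
and the third output, and the other with the third input and the
first two outputs. We let $Z_2$ have black vertices
$b_1,\dots,b_{10}$ and white vertices $1,\dots,8$, with adjacencies
given in Table~\ref{tab:Z}. From now on, $M$ denotes the dipole
\eqref{eq:M} for this choice. It has $100$ vertices.

\begin{table}[htbp]
\centering
\begin{tabular}{c|c|c||c|c|c}
vertex & joined to & values & vertex & joined to & values\\ \hline
$b_1$ & $1,2,4$   & $5,5,7$ & $b_6$    & $5,6,8$   & $12,12,10$\\
$b_2$ & $1,3,5$   & $4,4,9$ & $b_7$    & $2,5,7$   & $8,13,13$\\
$b_3$ & $2,6,o_1$ & $4,9,4$ & $b_8$    & $1,6,i_1$ & $8,13,13$\\
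$b_4$ & $3,4,o_2$ & $5,6,6$ & $b_9$    & $7,8,i_2$ & $12,11,11$\\
$b_5$ & $4,7,o_3$ & $4,9,4$ & $b_{10}$ & $3,8,i_3$ & $8,13,13$
\end{tabular}
\caption{The balancer $Z_2$, with inputs $i_1,i_2,i_3$ and outputs
$o_1,o_2,o_3$. The values form a $\mathbb{Z}_{17}$-flow, used in
Section~\ref{sec:flows}, when every edge (inputs included) is
directed away from its black end.}\label{tab:Z}
\end{table}

\medskip\noindent\textbf{Construction.} For $n\ge1$ define a cubic
graph $G_n$ as follows.
\begin{itemize}
\item Take copies $M_1,\dots,M_{4n}$ of $M$ and copies
$C_1,\dots,C_{4n}$ of a pentagon $c_0c_1c_2c_3c_4$, with indices
modulo $4n$.
\item Attach the first and the second output of $M_i$ to the
vertices $c_1$ and $c_2$ of $C_i$, respectively. Attach the first
and the second input of $M_{i+1}$ to the vertices $c_4$ and $c_3$
of $C_i$, respectively. This arranges the pieces in a ring.
\item For $1\le j\le n$ add two adjacent vertices $s_j$ and $t_j$.
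Join $s_j$ to the vertices $c_0$ of $C_{4j-3}$ and $C_{4j-1}$, and
join $t_j$ to the vertices $c_0$ of $C_{4j-2}$ and $C_{4j}$. These
four edges are called \emph{spokes}.
\end{itemize}
The order of $G_n$ is $4n(100+5)+2n=422n$.

\begin{theorem}\label{thm:pi}
For every $n\ge1$ we have $\pi(G_n)\ge5$.
\end{theorem}

\begin{proof}
Otherwise $G_n$ has a tetrahedral flow, by Theorem~\ref{thm:cover}.
The value on the spoke at $C_i$ is the sum of the total flows
through $M_i$ and $M_{i+1}$, so it has even weight by
Proposition~\ref{prop:even}. Thus all spokes are heavy. This is
impossible, because two of them meet at $s_1$.
\end{proof}

\section{Circular flows on the new family}\label{sec:flows}

A \emph{nowhere-zero $r$-flow} is a real-valued flow with all
absolute values in $[1,r-1]$. For $x\in\mathbb{R}/r\mathbb{Z}$ let
$\|x\|$ be the distance from $x$ to $0$. We use the standard fact
that a graph has a nowhere-zero $r$-flow if and only if it has a
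\emph{modular} one, that is, an $\mathbb{R}/r\mathbb{Z}$-flow $\phi$
with $\|\phi(e)\|\ge1$ for every edge $e$. For a bridgeless graph
the least such $r$ exists and is rational~\cite{GTZ}.

For the lower bound we need a quantitative form of the inequality
$\Phi_c(P)\ge5$. Its proof is the usual argument with balanced
valuations (cf.~\cite{J}).

\begin{lemma}\label{lem:P}
Let $r\ge4$, let $g$ and $h$ be distinct edges of $P$, and let
$\phi$ be an $\mathbb{R}/r\mathbb{Z}$-flow on $P$ with
$\|\phi(e)\|\ge1$ for all $e\notin\{g,h\}$. Then
$$\min\{\|\phi(g)\|,1\}+\min\{\|\phi(h)\|,1\}\le r-3.$$
\end{lemma}

\begin{proof}
We may assume that $\phi(g)$ and $\phi(h)$ are nonzero. At each
vertex represent the three outgoing values by numbers in $(0,r)$.
Their sum is $r$ or $2r$. Each edge contributes $r$ in total at its
two ends, so there are five vertices of each kind.

One of the two classes contains a path on three vertices. Indeed,
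suppose not. The classes induce equally many edges, at most two
each, and at least three edges must be deleted from $P$ to make it
bipartite. So each class induces two disjoint edges and an isolated
vertex. Up to symmetry, one class is $\{u_1,u_5,u_3,u_7,a\}$. But
then the other contains the path $u_2bu_6$.

After negating $\phi$ if necessary, all three vertices of the path
have sum $r$. The numbers on the five edges leaving the path then
add up to $3r-2r=r$. The number on an edge $e$ is at least
$\|\phi(e)\|$, and the inequality follows.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $n\ge1$ the graph $G_n$ is a nontrivial snark with
$\pi(G_n)\ge5$ and
$$\Phi_c(G_n)=4+\frac14 .$$
\end{theorem}

\begin{proof}
\emph{The upper bound.} Call a $\mathbb{Z}_{17}$-flow \emph{good} if
all its values lie in $\{4,5,\dots,13\}$. Dividing a good flow by
$4$ gives a modular nowhere-zero $\frac{17}4$-flow, so it is enough
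to find a good flow on $G_n$. We write $X\colon\alpha\to\beta$ if
$X$ has a good flow with input values $\alpha$ and output values
$\beta$. The negative of a good flow is good, so
$X\colon\alpha\to\beta$ implies both $X\colon-\alpha\to-\beta$ and
$\bar X\colon\beta\to\alpha$.

In the following table each edge is directed from its first vertex
to its second.
\begin{center}
\small
\begin{tabular}{c|cccccccccc}
 & $u_0u_1$ & $u_1u_2$ & $u_2u_3$ & $u_3u_4$ & $u_4u_5$ & $u_5u_6$
 & $u_6u_7$ & $u_7u_0$ & $u_1u_5$ & $u_3u_7$\\ \hline
$D$ & 8  & 4 & 11 & 4 & 8 & 12 & 6 & 13 & 4 & 7\\
$N$ & -- & 6 & 10 & 4 & 9 & 13 & 7 & -- & 4 & 6
\end{tabular}
\end{center}
It shows that
$$D\colon(12,4)\to(6,10)\qquad\text{and}\qquad
N\colon(4,11)\to(7,13),$$
where the residual edge carries $12$ out of $N$. Using this flow on
$D$, and sending $12$ from $x_1$ to $y$ and $9$ from $x_2$ to $y$,
we obtain
$$A\colon(7,13)\to(4,6,10).$$
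In $B$ we combine these flows on $N$ and $A$ with
$\bar D\colon(6,10)\to(12,4)$. The vertex $v$ receives
$12+10+12=0$, and the inputs at $w_1$ and $w_2$ carry $4+6=10$ and
$11+10=4$. Hence
$$B\colon(10,4)\to(4,6,4).$$
Clearly $Z_1\colon(4,6,10)\to(4,6,10)$, and Table~\ref{tab:Z} gives
$Z_2\colon(4,6,4)\to(4,6,4)$. It follows that
$$A\circ Z_1\circ\bar A\colon(7,13)\to(7,13)
\quad\text{and}\quad
B\circ Z_2\circ\bar B\colon(10,4)\to(10,4).$$
Since $-(10,4)=(7,13)$, we conclude that $M\colon(7,13)\to(7,13)$.

Put this flow on $M_i$ for odd $i$, and its negative on $M_i$ for
even $i$. For odd $i$, the vertices $c_1,c_2,c_3,c_4$ of $C_i$
receive $7,13,13,7$ from the adjacent dipoles. Give the directed
edges $c_0c_1$, $c_1c_2$, $c_2c_3$, $c_3c_4$, $c_4c_0$ the values
$5,12,8,4,11$, and send $6$ out of $C_i$ along the spoke. For even
$i$ use the negatives of these values. Finally, send $12$ from each
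$s_j$ to $t_j$. The result is a good flow on $G_n$.

\medskip\noindent\emph{The lower bound.} Suppose that $G_n$ has a
modular nowhere-zero $(4+\varepsilon)$-flow with
$0\le\varepsilon<\frac14$. The flow on any copy of $D$ extends to
$P$, with the total flow $d$ on the edge $ab$. Lemma~\ref{lem:P}
gives $\|d\|\le\varepsilon$. The total flow through a copy of $A$
is the sum of such a value $d$ and the value of a single edge, so
its norm is at least $1-\varepsilon$.

Next consider a copy of $B$. The flow on its part $N$ extends to
$P$, with the sum $\sigma$ of the inputs on $ab$ and the sum of the
outputs on $au_0$. The latter sum is the total flow through a copy
of $A$. By Lemma~\ref{lem:P},
$$\min\{\|\sigma\|,1\}+1-\varepsilon\le1+\varepsilon,$$
whence $\|\sigma\|\le2\varepsilon$. Adding the flow through
$\bar D$, we see that the total flow through $B$ has norm at most
$3\varepsilon$. All factors in \eqref{eq:M} carry the same total
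flow, so $1-\varepsilon\le3\varepsilon$, a contradiction.

\medskip\noindent\emph{Girth.} The multipoles $D$, $N$ and $Z_2$
contain no cycle of length less than $5$. Whenever the construction
joins two of the pieces $N$, $A$, $B$, $Z_2$, $C_i$ directly by a
pair of edges, the ends of the pair are distinct on both sides and
non-adjacent on at least one side. Inspection of the path
$x_1yx_2$, the vertices $v$, $w_i$, $s_j$, $t_j$, and the vertices
of $Z_1$ shows that they lie on no triangle or quadrilateral
either. So $G_n$ has girth $5$.

\medskip\noindent\emph{Cyclic connectivity.} Suppose that a smallest
cycle-separating edge-cut $R$ has at most three edges. By
minimality, $R$ is a matching. In what follows, reversed copies of
a multipole also count as its copies.

No copy of $D$ is split by $R$. Indeed, the graph underlying $D$ is
$2$-connected, and each of its $2$-edge-cuts consists of adjacent
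edges. If $R$ split a copy of $D$, it would therefore lie entirely
within this copy. The rest of $G_n$ is connected, so one side of
$R$ would be a subset of $\{u_1,u_3,u_5,u_7\}$, which contains no
cycle.

Now contract each copy of $D$ to a vertex. In both $A$ and $B$
there are two edge-disjoint paths from the inputs to the second and
the third output, both passing through any one prescribed
contracted vertex. This is clear for $A$. In $B$, writing $D$ for
the copy inside $A$, we take either the paths $w_1u_2u_1x_1D$ and
$w_2u_6u_7x_2Dv\bar D$, or the paths $w_1\bar D$ and $w_2\bar DvD$.
In each balancer, two disjoint paths link the second and the third
input to the third and the second output; in $Z_2$ they are
$b_9\,7\,b_5$ and $b_{10}\,3\,b_4$. Each pentagon is traversed by
$c_2c_3$ and $c_1c_0c_4$. Going round the ring in both directions,
we find four edge-disjoint paths between any two contracted
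vertices lying in different dipoles $M_i$. Hence all copies of $D$
are on the same side of $R$.

Thus there is a vertex set $S$ which avoids all copies of $D$,
contains a cycle, and is left by at most three edges. Choose $S$
minimal under inclusion. Then $G_n[S]$ is connected and has minimum
degree at least $2$. It has no bridge, since one of the two sides
of a bridge would be a smaller such set. So $G_n[S]$ is
$2$-connected and has at most three vertices of degree $2$.

The vertices $v$ and the vertices of the copies of $Z_1$ have two
neighbours in copies of $D$, so they are not in $S$. Once they and
all copies of $D$ are deleted, the first output of each copy of $B$
and all edges at $s_j$ and $t_j$ become bridges. Therefore one of
the following two cases occurs.

\emph{Case 1: $S$ is contained in the union of the paths $x_1yx_2$,
the vertices $w_i$, the copies of $N$, and the pentagons.} Every
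vertex $x_i$, $y$ or $w_i$ in $S$ has degree $2$ in $G_n[S]$.
Moreover, each copy of $N$ and each pentagon met by $S$ contains a
vertex of degree $2$ in $G_n[S]$. This is clear if it is only
partly contained in $S$; otherwise take $u_4$ or $c_0$.

If $S$ meets a path $x_1yx_2$, it contains the whole path and also
meets a vertex $w_i$, a copy of $N$, or a pentagon. If $S$ avoids
these paths but contains some $w_i$, then it contains both $w_1$
and $w_2$ and meets both a copy of $N$ and a pentagon. Either way
there are four vertices of degree $2$, which is too many. So $S$
lies within one pentagon or one copy of $N$. Both are subgraphs of
$P$ on at most seven vertices, and every edge-cut of $P$ with at
most three edges is trivial. This is a contradiction.

\emph{Case 2: $S$ is contained in a copy of $Z_2$.} Complete $Z_2$
to a cubic bipartite graph $H$ of order $20$ by joining one new
white vertex to $b_3,b_4,b_9$ and another to $b_5,b_8,b_{10}$. By
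Table~\ref{tab:Z}, $H$ has no $4$-cycle. Let $U$ be a set of at
least two vertices of $H$ left by at most three edges, and let its
colour classes have sizes $k\le l$. Counting edges gives
$l\le k+1$. Any two vertices of the class of size $k$ have at most
one common neighbour. If $l=k$, at most one edge leaves $U$ from
each class, so $3k-2\le\binom k2$ and $k\ge7$. If $l=k+1$, all
three leaving edges start in the larger class, so $k\ge2$ and
$3l-6\le\binom k2$, which gives $k\ge6$. Thus $|U|\ge13$. This
applies to both $S$ and $V(H)-S$, which is absurd.

Hence $G_n$ is cyclically $4$-edge-connected. By
Theorem~\ref{thm:pi} it has $\pi\ge5$, and so it is a nontrivial
snark.
\end{proof}

If $2$-edge-cuts are permitted, all larger rational values up to
$5$ occur as well.

\begin{corollary}
For every rational number $r$ with $4+\frac14\le r\le5$ there are
infinitely many $2$-connected cubic graphs with $\pi\ge5$ and
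$\Phi_c=r$.
\end{corollary}

\begin{proof}
By the theorem of \cite{LS} quoted in the introduction, there is a
nontrivial snark $F$ with $\Phi_c(F)=r$. Take a nowhere-zero
$r$-flow on $F$ and a nowhere-zero $\frac{17}4$-flow on $G_n$, both
with positive values. Each has an edge of value $1$, since
otherwise it could be scaled down, contrary to the definition of
$\Phi_c$. Delete these two directed edges and join the tail of each
to the head of the other. The resulting graph is $2$-connected and
has a nowhere-zero $r$-flow. Every flow on it carries equal values
in opposite directions across the new $2$-edge-cut, and so induces
flows on both $F$ and $G_n$. Its circular flow number is therefore
$r$, and it has no tetrahedral flow.
\end{proof}

The infimum asked for in \cite{MS2} thus lies in $[4,4+\frac14]$.
The proof of the lower bound in Theorem~\ref{thm:main} does not
depend on the balancers, so no other choice of $Z_1$ and $Z_2$ can
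improve the constant. On the other hand, the proof of
Theorem~\ref{thm:pi} works for all even dipoles. This leads to the
following question.

\begin{problem}
Is there, for every $\varepsilon>0$, an even $(2,2)$-pole that
admits a modular nowhere-zero $(4+\varepsilon)$-flow with nonzero
total value?
\end{problem}

\end{document}
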